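\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cond}[1]{\parbox{0.82\textwidth}{\emph{#1}}}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Ee}{\mathsf E}
\newcommand{\Jn}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

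\begin{document}

\title[The Poisson boundary of branching random walks]{The Poisson boundary of branching random walks on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tail and Poisson boundaries of the population process of a branching random walk on a group with hyperbolic geometry. When the steps are well spread in comparison with the branching, we prove that the random limit measure of the populations is the whole tail boundary, and that the Poisson boundary is its quotient by the powers of the branching ratio. For any offspring distribution with finite variance and no deaths, this applies to simple random walk on all free groups of sufficiently large rank. It also applies to all sufficiently high convolution powers of any lazy, finitely supported generating measure on a non-elementary hyperbolic or relatively hyperbolic group. Some condition is necessary: we construct a transient branching random walk on a virtually free group whose tail boundary is not generated by the limits of linear statistics of the populations.
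\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The boundary behaviour of branching random walks on non-amenable groups was first studied through their limit sets, see \textsc{Liggett} \cite{Lig} for regular trees, \textsc{Hueter -- Lalley} \cite{HL} for free groups and \textsc{Sidoravicius -- Wang -- Xiang} \cite{SWX} for hyperbolic groups. A finer object was introduced by \textsc{Kaimanovich -- Woess} \cite{KW} and by \textsc{Candellero -- Hutchcroft} \cite{CH}: after normalisation, the populations themselves converge to a random measure on the boundary. \textsc{Geldbach} \cite{Gel} found its dimension for branching Brownian motion in the hyperbolic plane, and \textsc{Brieussel -- Kaiser -- Kl\"otzer -- Sava-Huss} \cite{BKKS} studied the entropy of the empirical distributions on general groups.

We ask whether this measure is \emph{all} that the populations remember at infinity. For an ordinary random walk on a hyperbolic group the corresponding statement is classical: the limit point is the Poisson boundary, see \textsc{Ancona} \cite{Anc} and \textsc{Kaimanovich} \cite{Kai}. For the Galton -- Watson process the Poisson and tail boundaries were described by \textsc{Dubuc} \cite{Dub} and \textsc{Lootgieter} \cite{Loo}. Over an infinite state space the identification problem was raised in \cite[\S4.3]{KW}, where it is called ``horizon-less'', and we have not found a solution in the literature for any infinite group. We solve it for a large class of branching random walks on groups with hyperbolic geometry.

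\begin{dfn}\label{dfn:brw}
Let $\mu$ be a probability measure on a countable group $G$, and $\pi$ a probability measure on $\ZZ_+$.

\smallskip
(a) A \emph{population} is a finite non-empty multiset $m$ in $G$; its size is $\|m\|$. The \emph{branching random walk} with \emph{step law} $\mu$ and \emph{offspring distribution} $\pi$ is the following Markov chain $(M_n)$ on populations. Each particle is replaced with a $\pi$-distributed number of children, and each child of a particle at $x$ is placed at $xz$, where $z$ has law $\mu$. All these choices are independent.

\smallskip
(b) The \emph{tail $\si$-algebra} is $\bigcap_n\si(M_n,M_{n+1},\dots)$, and the \emph{invariant $\si$-algebra} consists of its shift invariant events. Take an initial distribution which charges every population. The quotients of the path space by these two $\si$-algebras are the \emph{tail boundary} and the \emph{Poisson boundary}.
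\end{dfn}

These boundaries represent, respectively, the bounded space-time harmonic functions and the bounded harmonic functions of the chain $(M_n)$, see \cite[\S4.2]{KW}. Our standing assumptions are the following.
\begin{equation}\label{ass:od}\tag{\emph{OD}}
\cond{The offspring distribution has a finite second moment, $\pi(0)=0$ and $\pi(1)<1$. Its mean, the branching ratio, is denoted by $\rho>1$.}
\end{equation}
\begin{equation}\label{ass:hy}\tag{\emph{HY}}
\cond{The group $G$ acts properly by isometries on a proper geodesic Gromov hyperbolic space $Y$.}
\end{equation}
Thus $G$ may be a hyperbolic group, a relatively hyperbolic group, or a discrete subgroup of a simple Lie group of rank one.

In Section \ref{sec:basic} we introduce \emph{straight} step laws. Their steps have nearly constant length, avoid any prescribed direction with high probability, and forget a small displacement of the starting point. For such laws we construct the limit measure
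$$
\ka=\lim_{n\to\infty}\rho^{-n}M_n
$$
on $\p Y$ directly from the genealogical tree.

In Section \ref{sec:reg} we show that, along \emph{every} line of descent, most particles have a neighbourhood whose shape can be read off $\ka$.

Section \ref{sec:id} contains the main result, Theorem \ref{thm:main}. If the step law is sufficiently straight in terms of $\pi$, then \emph{the tail boundary is the space of limit measures $\ka$, and the Poisson boundary is the space of limit measures modulo multiplication by $\rho$.} For every $\pi$ this covers simple random walk on free groups of large rank (Corollary~\ref{cor:free}). On any non-elementary group as in \eqref{ass:hy}, it covers lazy finitely supported random walks whose particles reproduce once every $k$ steps, for all large $k$ (Corollary \ref{cor:powers}).

For the proof we take two copies of the process which are conditionally independent given $\ka$. We cut both genealogical trees at finitely many particles and exchange the finite parts. This preserves the joint law, and it joins the past of one copy to the future of the other. The exchange is modelled on the disagreement paths of \textsc{van den Berg} \cite{vdB} and the cluster swapping of \textsc{Sheffield} \cite{She}. In their setting the underlying graph is given. Here the two trees are different, and the places at which to cut, together with their generation numbers, have to be found from $\ka$. A related question for broadcasting on a given tree is whether exact data at infinity add anything to noisy data, see \textsc{Mossel -- Neeman -- Sly} \cite{MNS}.

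Section \ref{sec:neg} shows that no unconditional theorem of this kind is possible. Theorem~\ref{thm:neg} gives a transient branching random walk on a virtually free group with a tail event that is invisible to $\ka$ and to the limits of all linear statistics, including all additive martingales. The range of parameters that we leave open is described in Remark \ref{rem:open}.

\section{Basic notions}\label{sec:basic}

\subsection{General framework}

We keep track of the genealogy. The particles form a planar forest, which we turn into a tree $T$ by adding a root $*$. Its children are the initial particles, in an order fixed once for each initial population. A particle $v$ has \emph{generation} $t(v)\ge0$ and \emph{position} $X_v\in G$, and we put $X_*=e$. We call $\om=(T,X)$ the \emph{marked tree}; then $M_n=\sum_{t(v)=n}\delta_{X_v}$. The law of $\om$ with initial population $m$ is $\Pp_m$. We fix a probability measure $\Theta$ charging all populations and put $\Pp=\sum_m\Theta(m)\Pp_m$. An event is almost sure for $\Pp$ if and only if it is almost sure for every $\Pp_m$.

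Let $\p T$ be the space of \emph{rays} (infinite lines of descent) and $\ol T=T\cup\p T$ the end compactification. We write $d_T$ for the distance in $T$, and $(y|y')^T_p$ for the length of the common initial part of the paths from $p\in T$ to $y,y'\in\ol T$.

Let $Z_n(v)$ be the number of descendants of $v$ born $n$ generations after it. By \eqref{ass:od}, almost surely all limits
$$
W_v=\lim_n\rho^{-n}Z_n(v)
$$
exist and are positive and finite \cite[Chapter I]{AN}. We denote by $Z_n$ and $W$ the generic variables. The \emph{branching measure} on $\p T$ gives mass $\rho^{-t(v)}W_v$ to the set of rays through $v$.

\subsection{Hyperbolic spaces}

We fix $o\in Y$ and regard $x\in G$ as the point $xo$ whenever geometry is concerned. Thus $d(x,y)=d(xo,yo)$, $|x|=d(e,x)$, and populations are measures on the compact space $\ol Y=Y\cup\p Y$. The Gromov product
$$
(x|y)_w=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr),\qquad (x|y)=(x|y)_e\,,
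$$
extends to $x,y\in\ol Y$, and it is infinite precisely when $x=y\in\p Y$. We fix $\delta\ge0$ such that
\begin{equation}\label{eq:hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta\qquad\forall\,x,y,z\in\ol Y,\ w\in Y,
\end{equation}
and such that the accumulation points of $(x_n|y_n)_w$ lie within $\delta$ of $(x|y)_w$ whenever $x_n\to x$ and $y_n\to y$; see \cite[III.H.3]{BH}. For a tree, $\delta=0$. Induction on \eqref{eq:hyp} gives
\begin{equation}\label{eq:chain}
(x_0|x_n)_w\ge\min_{0\le j<n}\bigl\{(x_j|x_{j+1})_w-(j+1)\delta\bigr\}.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:base}
(y|z)=|x|+(y|z)_x-(e|y)_x-(e|z)_x\,,\qquad x,y,z\in G.
\end{equation}
For $y,z\in\ol Y$ it holds up to an error of at most $4\delta$.

\subsection{Straight step laws}

\begin{dfn}\label{dfn:straight}
Let $C$ be a positive integer and $0<\ep\le1/30$. The measure $\mu$ is \emph{$(C,\ep)$-straight} if there are numbers $\ell>0$ and $r$, with $\delta\le r\le\ep\ell$, such that the following conditions hold.
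\begin{enumerate}[(S1)]
\item $|z|\le C\ell$ for all $z\in\supp\mu$, and $\mu\{z:\bigl||z|-\ell\bigr|>\ep\ell\}\le\ep$.
\item $\mu\{z:(x|z)>r\}\le\ep$ and $\mu\{z:(x|z^{-1})>r\}\le\ep$ for every $x\in G$.
\item There is a set $A\subset G$ with $\mu(A)\ge1-\ep$ such that
$$
\mu(g^{-1}z)\,\mu(gz')\ge(1-\ep)\,\mu(z)\,\mu(z')
$$
whenever $z,z'\in A$, $|g|\le r/\ep$ and $(z|gz')\ge\ell/2$.
\end{enumerate}
\end{dfn}

Condition (S3) concerns two parents, at $e$ and $g$, whose children $z$ and $gz'$ have left in the same direction. It says that exchanging the children hardly reduces the probability.

\begin{ex}\label{ex:free}
Let $G$ be a free group of finite rank and $Y$ its Cayley tree. Suppose that $\mu$ is supported by the free generators and their inverses, and that $\max\mu\le\ep$. Then $\mu$ is $(1,\ep)$-straight with $\ell=1$ and $r=0$. Indeed, $(x|z)>0$ only if $z$ is the first letter of $x$, and in (S3) only $g=e$ occurs.
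\end{ex}

The action is \emph{non-elementary} if $G$ contains two hyperbolic isometries without a common fixed point in $\p Y$. Call $\mu$ \emph{admissible} if its support is finite, contains $e$, and generates $G$ as a semigroup. For the ordinary random walk $(S_k)$ with an admissible law and a non-elementary action we use three known facts.
\begin{enumerate}[(i)]
\item Almost surely $S_k$ converges to a point $S_\infty\in\p Y$, whose law $\nu$ has no atoms, and $|S_k|/k\to\ell_0>0$; see \textsc{Maher -- Tiozzo} \cite{MT}.
\item $(\p Y,\nu)$ is the Poisson boundary of the walk. See \cite{Kai} for hyperbolic groups, and \textsc{Chawla -- Forghani -- Frisch -- Tiozzo} \cite{CFFT} for all actions with a WPD element, which include the proper ones.
\item Since $\mu(e)>0$, the tail and invariant $\si$-algebras of the walk coincide for every initial distribution; see \textsc{Derriennic} \cite{Der}.
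\end{enumerate}

\begin{prp}\label{prp:powers}
Let the action be non-elementary and $\mu$ admissible. There is $C$ such that, for every $\ep$, the convolution power $\mu_k=\mu^{*k}$ is $(C,\ep)$-straight for all large $k$.
\end{prp}

\begin{proof}
Take $\ell=k\ell_0$ and an integer $C\ge\max\{|z|:z\in\supp\mu\}/\ell_0$. Then (S1) holds for large $k$ by (i).

Condition (S2) holds with some $r\ge\delta$ that does not depend on $k$. Otherwise there would be $x_n$ and $k_n$ with $\mu_{k_n}\{z:(x_n|z)>n\}>\ep$, or the same for the reflected measure, to which (i) also applies. Then $k_n\to\infty$, and we may assume $x_n\to\xi\in\p Y$. The sets $\{z:(x_n|z)>n\}$ shrink to $\xi$, while $\mu_{k_n}\to\nu$ weakly. Hence $\nu\{\xi\}\ge\ep$, contradicting (i). With this $r$ we have $r\le\ep\ell$ for large $k$.

For (S3), fix $g\in G$. The measures $g\nu$ and $\nu$ are equivalent; put $h_g=\log(dg\nu/d\nu)$. Start the walk from $e$ or from $g$ with equal probabilities. Given $S_k,S_{k+1},\dots$, the conditional odds that it started from $g$ are $\mu_k(g^{-1}S_k)/\mu_k(S_k)$. By backward martingale convergence, (ii) and (iii), they converge to $\exp h_g(S_\infty)$. Applying this also to $g^{-1}$, we obtain for the walk started from $e$, almost surely,
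$$
\log\frac{\mu_k(g^{-1}S_k)}{\mu_k(S_k)}\to h_g(S_\infty),\qquad
\log\frac{\mu_k(gS_k)}{\mu_k(S_k)}\to h_{g^{-1}}(S_\infty)=-h_g(gS_\infty).
$$
By properness only finitely many $g$ satisfy $|g|\le r/\ep$. By the theorems of Lusin and Tietze there are continuous functions $\varphi_g$ on $\ol Y$ such that the sum of $(\nu+g\nu)\{\varphi_g\ne h_g\}$ over these $g$ is less than $\ep/2$. Let $A$ consist of those $z\in\supp\mu_k$ for which
$$
\log\frac{\mu_k(g^{-1}z)}{\mu_k(z)}\ge\varphi_g(z)-\frac\ep3,\qquad
\log\frac{\mu_k(gz)}{\mu_k(z)}\ge-\varphi_g(gz)-\frac\ep3
$$
for all these $g$. Then $\mu_k(A)\ge1-\ep$ for large $k$. By uniform continuity, for large $k$ the inequality $(z|gz')\ge k\ell_0/2$ implies $|\varphi_g(z)-\varphi_g(gz')|\le\ep/3$. Adding the first estimate for $z$ to the second for $z'$ gives (S3), since $e^{-\ep}\ge1-\ep$.
\end{proof}

\subsection{The limit measure}

From now on, until the end of Section \ref{sec:id}, $\mu$ is $(C,\ep)$-straight. Put
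$$
\ep_1=3\,\ep^{\,0.4/(C+1)}.
$$

\begin{lem}\label{lem:path}
Condition on $T$, and let $y,y'\in T$ be joined by a path of length $j$ that avoids~$*$. Then
\begin{enumerate}[{\rm (i)}]
\item $|d(X_y,X_{y'})-j\ell|>3j\ep\ell$ with probability at most $2j\ep$;
\item $d(X_y,X_{y'})<j\ell/2$ with probability at most $\ep_1^{\,j}$.
\end{enumerate}
If the path contains $*$, then {\rm (ii)} holds under $\Pp_m$ with an additional factor independent of the path.
\end{lem}

\begin{proof}
Follow the path from $y$. Its steps are independent, each with law $\mu$ or the reflection of $\mu$. A step $z$ from the position $x$ changes the distance from $X_y$ by $|z|-2(x^{-1}X_y|z)$. By (S1) and (S2) this change is within $3\ep\ell$ of $\ell$ with conditional probability at least $1-2\ep$, and it is never below $-C\ell$. This proves (i). For $s>0$, Markov's inequality applied to $\exp(-s\,d(X_y,X_{y'})/\ell)$ bounds the probability in (ii) by
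$$
\bigl(e^{-0.4s}+2\ep e^{(C+1/2)s}\bigr)^j.
$$
Take $s=\log(1/\ep)/(C+1)$. A path containing $*$ has at most two other steps, and their lengths are bounded in terms of $m$.
\end{proof}

\begin{prp}\label{prp:limit}
Suppose that $\rho\ep_1<1$. Then almost surely:
\begin{enumerate}[{\rm (i)}]
\item $|X_v|\ge t(v)\ell/2$ for all but finitely many particles $v$;
\item $X$ extends to a continuous map $\ol T\to\ol Y$, which sends $\p T$ onto a compact set $\La\subset\p Y$;
\item $\rho^{-n}M_n$ converges weakly to the image $\ka$ of the branching measure, and $\supp\ka=\La$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma \ref{lem:path} the expected number of exceptions to (i) in generation $n$ is $O((\rho\ep_1)^n)$, which is summable. Hence, for all large $n$ and every ray $(v_n)$, we have $(X_{v_n}|X_{v_{n+1}})\ge n\ell/2-C\ell$. By \eqref{eq:chain}, $(X_{v_n}|X_{v_{n'}})\ge n\ell/2-C\ell-\delta$ for all $n'>n$, which gives (ii). The measures $\rho^{-n}\sum_{t(v)=n}\delta_v$ converge weakly on $\ol T$ to the branching measure, whose support is $\p T$. This gives (iii).
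\end{proof}

The measure $\ka$ is the limit measure of \cite{KW,CH}, and $\La$ is the limit set. We write $\La_v$ for the set of limits of the rays through $v$. Since $\ka=\lim\rho^{-n}M_n$, it is tail measurable.

\section{Regular particles}\label{sec:reg}

\subsection{Choice of constants}

All constants of this subsection depend only on $\pi$ and $C$. Put
$$
\theta=\sum_c\frac{\pi(c)}c<1,\qquad \psi(s)=\Ee\,e^{-sW},\qquad \gamma=\frac{\psi(1)-\psi(\rho)}3>0,
$$
and choose $0<\alpha<1/2$ with $\theta^{1-2\alpha}\rho^{2\alpha}<1$. For an integer $L\ge2$ let
$$
\eta=\frac{\alpha}{32\,C^2L}\,,\qquad q=(6\rho)^{-4/\eta},\qquad J=4(C+L+4).
$$
We fix $L$ so large that
\begin{equation}\label{eq:L}
2\,(L^8\theta^L)^{1-2\alpha}\rho^{2\alpha L}<1,\qquad L^{-4}\le\frac\gamma2,\qquad
4e^{-\gamma^2(L^4-1)/2}\le\frac{q^L}3\,.
\end{equation}
This is possible because $\log(1/q^L)$ is of order $L^2$.

The number $\ep$ is chosen last. We shall require finitely many times that it be small in terms of $\pi$ and $C$, starting with $\rho\ep_1<1/2$. We write $a\approx b$ if $|a-b|$ is at most a numerical constant times $r$. Since $\delta\le r\le\ep\ell$, we may assume that each such error is at most $\ell/100$ and at most $r/\ep$.

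\subsection{Branching along rays}

Call a particle $v$ \emph{branching} if it has at least two children, and \emph{bushy} if $Z_L(v)\ge L^4$. Along a ray, $v_i$ denotes the particle of generation $i$.

\begin{lem}\label{lem:bushy}
Almost surely, for all large $n$ and every ray, at least $\alpha n/L$ of the particles $v_0,\dots,v_n$ are both branching and bushy.
\end{lem}

\begin{proof}
The inequality between the harmonic and arithmetic means gives $\Ee(1/Z_{n+1}\mid Z_n)\le\theta/Z_n$. Therefore
$$
\Ee(Z_L;\,Z_L<L^4)\le L^8\,\Ee(1/Z_L)\le L^8\theta^L<1 .
$$
Consider the particles of generation $sL$ for which fewer than $2\alpha s$ of the ancestors $v_0,v_L,\dots,v_{(s-1)L}$ are bushy. Under $\Pp_m$ their expected number is at most
$$
\|m\|\,2^s\,(L^8\theta^L)^{(1-2\alpha)s}\rho^{2\alpha Ls}.
$$
This is summable by \eqref{eq:L}, so there are no such particles for large $s$. If $v_{jL}$ is bushy, then the first branching particle $v_i$ with $i\ge jL$ has $i<(j+1)L$. It is bushy too, since there are no deaths.
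\end{proof}

\subsection{Regularity and its frequency}

We attach to the particles independent labels $U_v$, uniform on $[0,1]$ and independent of $\om$. Let $D$ be the maximum of $|x|$ over the initial population.

\begin{dfn}\label{dfn:reg}
A particle $p$ with $t(p)\ge\max\{J,4D/\ell\}$ is \emph{regular} if it satisfies the following conditions. All other particles are \emph{irregular}.
\begin{enumerate}[(R1)]
\item $|d(X_y,X_{y'})-\ell\,d_T(y,y')|\le\ell/100$ for all $y,y'$ within distance $J$ of $p$ in $T$, and $(X_y|X_{y'})_{X_p}\le r$ for any two distinct neighbours $y,y'$ of $p$.
\item $X_p^{-1}X_u\in A$ and $U_u\le1-\ep$ for every child $u$ of $p$.
\item $d(X_p,X_y)\ge\ell\,d_T(p,y)/2$ for all $y\in T$ with $d_T(p,y)\ge J$.
\item If $p$ is bushy, then for $s=1$ and $s=\rho$ the average of $e^{-sW_w}$ over the descendants $w$ of $p$ in generation $t(p)+L$ is within $\gamma$ of $\psi(s)$.
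\end{enumerate}
\end{dfn}

\begin{prp}\label{prp:reg}
Almost surely, for all large $n$ and every ray, at most $\eta n$ of the particles $v_0,\dots,v_n$ are irregular.
\end{prp}

\begin{proof}
Fix $m$ and $n$. We use the spine construction of \textsc{Lyons -- Pemantle -- Peres} \cite{LPP}. The expected number of particles of generation $n$ with a given property is $\|m\|\rho^n$ times the probability that $v_n$ has this property in the following model. The particle $v_0$ is a uniformly chosen initial particle. For $i<n$, the particle $v_i$ has a size-biased number of children, and $v_{i+1}$ is a uniformly chosen one of them. All other particles reproduce according to $\pi$. Given the tree, steps and labels have their usual laws.

For $i<n$, let \emph{block} $i$ consist of the children of $v_i$, their steps and labels, the choice of $v_{i+1}$, and the subtrees of the other children with their steps and labels. Block $0$ contains in addition the choice of $v_0$ and the rest of the forest. Block $n$ is the subtree of $v_n$. The blocks are independent.

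For every integer interval $I\subset[0,n]$ we shall define an event $E_I$, determined by the blocks in $I$, of probability at most $q^{|I|}$. If $0\in I$ we allow an additional factor $K$ independent of $I$ and $n$. These events will have the property that, whenever $v_i$ is irregular and $\max\{J,4D/\ell\}\le i\le n-J$, some $E_I$ with $i\in I$ occurs. Each $E_I$ is the union of at most three events, one of each of the following types.

\smallskip
\emph{Failure of} (R1) \emph{or} (R2) \emph{at $v_i$.} This event is determined by the blocks in $I=[i-J,i+J-1]$. The ball of radius $J$ around $v_i$ is finite, and its law as a tree depends only on $\pi$ and $J$. Assume $6J\ep\le1/100$. Given a ball with $N$ vertices, Lemma \ref{lem:path}(i), (S2) and (S3) bound the probability of failure by $(4J+3)N^2\ep$. So the unconditional probability is at most $q^{2J}/3$ when $\ep$ is small.

\smallskip
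\emph{Failure of} (R3) \emph{at $v_i$.} Let $y$ violate (R3), let $v_{i'}$ be the vertex of the spine $v_0,\dots,v_n$ nearest to $y$, and let $I$ be the interval with endpoints $i$ and $i'$. The existence of such a pair $(i,y)$ for a given $I$ is determined by the blocks in $I$. For $i'>0$, the expected number of vertices at distance $h$ from $v_{i'}$ whose nearest spine vertex is $v_{i'}$ is at most $c\rho^h$, where $c$ depends only on the first two moments of $\pi$. Moreover $d_T(v_i,y)\ge\max\{J,|I|-1\}\ge|I|/2$. By Lemma \ref{lem:path}(ii) the probability of the event is at most
$$
2c\sum_{j\ge|I|/2}(\rho\ep_1)^j\le q^{|I|}/3
$$
when $\ep$ is small. For $i'=0$ the other initial particles and the steps at $*$ contribute a constant factor.

\smallskip
\emph{Failure of} (R4) \emph{at $v_i$.} Remove the term $w=v_{i+L}$ from the averages. This changes them by at most $L^{-4}\le\gamma/2$. Hence $v_i$ is bushy and one of the two new averages differs from $\psi(s)$ by more than $\gamma/2$. The latter event is determined by the blocks in $I=[i,i+L-1]$. Given the first $L$ generations below $v_i$, the remaining $W_w$ are independent copies of $W$. By Hoeffding's inequality and \eqref{eq:L}, its probability is at most $q^L/3$.

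\smallskip
Suppose that $n$ is large and that more than $\eta n$ of $v_0,\dots,v_n$ are irregular. Then the intervals $I$ for which $E_I$ occurs cover at least $\eta n/2$ points. A minimal subfamily with the same union splits into two families of pairwise disjoint intervals, and one of these covers at least $\eta n/4$ points. There are at most $3^{n+1}$ families of disjoint intervals in $[0,n]$, and the events in each family are independent. So the expected number of particles of generation $n$ with more than $\eta n$ irregular particles on their ancestral line is at most
$$
\|m\|\rho^n\cdot3^{n+1}Kq^{\eta n/4}=3K\|m\|\,2^{-n}.
$$
The Borel -- Cantelli lemma completes the proof.
\end{proof}

\subsection{The view from a regular particle}

\begin{lem}\label{lem:view}
Let $p$ be regular, $y,y'\in\ol T$ and $j=(y|y')^T_p$. Then
\begin{equation}\label{eq:view}
\bigl|\min\{(X_y|X_{y'})_{X_p},\,L\ell\}-\ell\min\{j,L\}\bigr|\le\ell/10 .
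\end{equation}
If $j=0$, then $(X_y|X_{y'})_{X_p}\approx0$.
\end{lem}

\begin{proof}
All Gromov products in this proof are based at $X_p$. Let $p=y_0,y_1,\dots$ be the path to $y$. Put $\bar y=y$ if its length is at most $J$, and $\bar y=y_J$ otherwise. For $i\ge J$ the step from $y_i$ to $y_{i+1}$ has length at most $i\ell/4$. For an ordinary step this is because $J\ge4C$; for a step at $*$ it is because $i\ge t(p)\ge4D/\ell$. By (R3), $(X_{y_i}|X_{y_{i+1}})\ge i\ell/4$. If $\bar y\ne y$, then \eqref{eq:chain} yields
$$
(X_{\bar y}|X_y)\ge J\ell/4-2\delta\ge(L+1)\ell .
$$
The same holds for $y'$. By \eqref{eq:hyp}, replacing $y,y'$ with $\bar y,\bar y'$ changes the first minimum in \eqref{eq:view} by at most $2\delta$. It does not change the second. For $\bar y,\bar y'$, (R1) gives \eqref{eq:view} with error at most $3\ell/200$. This proves \eqref{eq:view}.

Let $j=0$. We may assume $y,y'\ne p$, so that $y_1\ne y_1'$. By \eqref{eq:view}, both $(X_{y_1}|X_y)$ and $(X_{y_1'}|X_{y'})$ are at least $0.9\ell$. Hence (R1) and \eqref{eq:hyp} give
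$$
r\ge(X_{y_1}|X_{y_1'})\ge\min\{0.9\ell,(X_y|X_{y'})\}-2\delta,
$$
and therefore $(X_y|X_{y'})\le r+2\delta$.
\end{proof}

\begin{cor}\label{cor:inj}
Almost surely the map $X:\p T\to\La$ is a bijection. In particular, $\ka(\La_v)=\rho^{-t(v)}W_v$ for every particle $v$.
\end{cor}

\begin{proof}
Given two distinct rays, Proposition \ref{prp:reg} provides a regular particle $p$ which lies on the first but not on the second. By Lemma \ref{lem:view} their limits have a finite Gromov product at $X_p$, so they are distinct.
\end{proof}

\begin{lem}\label{lem:three}
Let $p$ be a regular particle on a ray with limit $\xi$, and let $u$ be its child on this ray. Then $(X_p|\xi)\approx|X_p|$, and for $\zeta\in\La$
$$
\begin{aligned}
(\zeta|\xi)&\le|X_p|-0.8\ell&&\text{if }\zeta\notin\La_p\,,\\
(\zeta|\xi)&\approx|X_p|&&\text{if }\zeta\in\La_p\setminus\La_u\,,\\
(\zeta|\xi)&\ge|X_p|+0.8\ell&&\text{if }\zeta\in\La_u\,.
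\end{aligned}
$$
\end{lem}

\begin{proof}
Recall that $e=X_*$. Lemma \ref{lem:view} gives $(e|\xi)_{X_p}\approx0$. By \eqref{eq:base} we obtain the first claim, as well as
$$
(\zeta|\xi)\approx|X_p|+(\zeta|\xi)_{X_p}-(e|\zeta)_{X_p}\qquad\text{for }\zeta\ne\xi.
$$
Apply Lemma \ref{lem:view} to the last two products. In the first case the former is $\approx0$ and the latter is at least $0.9\ell$. In the second case both are $\approx0$. In the third case the former is at least $0.9\ell$ and the latter is $\approx0$.
\end{proof}

\section{Identification of the boundaries}\label{sec:id}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\pi$ satisfy \eqref{ass:od} and let $C$ be a positive integer. There is $\ep=\ep(\pi,C)>0$ such that, for every action satisfying \eqref{ass:hy} and every $(C,\ep)$-straight step law, the following holds modulo $\Pp$.
\begin{enumerate}[{\rm (I)}]
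\item The tail $\si$-algebra of $(M_n)$ is generated by the limit measure $\ka=\lim\rho^{-n}M_n$.
\item The invariant $\si$-algebra is generated by the pair
$$
\bigl(\ka/\|\ka\|,\ \log_\rho\|\ka\|\bmod1\bigr),
$$
where $\|\ka\|$ is the total mass. Thus the bounded harmonic functions of the population chain are precisely the functions
$$
m\mapsto\Ee_m f(\ka),
$$
where $f$ is a bounded Borel function of a measure on $\p Y$ with $f(\rho\ka)=f(\ka)$.
\end{enumerate}
\end{thm}

Example \ref{ex:free} and Proposition \ref{prp:powers} give the following two consequences.

\begin{cor}\label{cor:free}
For every $\pi$ satisfying \eqref{ass:od} there is $d_0$ such that {\rm (I)} and {\rm (II)} hold for simple random walk on every free group of finite rank $d\ge d_0$. More generally, they hold for all nearest neighbour step laws with $\max\mu\le1/(2d_0)$.
\end{cor}

\begin{cor}\label{cor:powers}
Let the action in \eqref{ass:hy} be non-elementary; for instance, let $G$ be a non-elementary hyperbolic group and $Y$ its Cayley graph. For every admissible $\mu$ and every $\pi$ satisfying \eqref{ass:od}, statements {\rm (I)} and {\rm (II)} hold for the step law $\mu^{*k}$ for all sufficiently large $k$.
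\end{cor}

The rest of this section is devoted to the proof of Theorem \ref{thm:main}.

\subsection{Matches}

Let $\Pp^\ka$ be the conditional law of the marked tree given $\ka$, and let
$$
\Jn=\int\Pp^\ka\otimes\Pp^\ka\,d\Pp
$$
be the law of a pair $(\om,\om')$ of conditionally independent copies. Objects related to $\om'$ carry a prime. Each copy receives its own independent labels. Both marginals of $\Jn$ are $\Pp$, so the results of Section \ref{sec:reg} apply to each copy. The copies have the same measure $\ka$, and hence the same limit set $\La$.

\begin{dfn}
A \emph{match} is a pair of particles $u\in T$, $u'\in T'$ with
$$
t(u)=t(u')>0\qquad\text{and}\qquad\La_u=\La'_{u'}\,.
$$
\end{dfn}

By Corollary \ref{cor:inj}, each particle belongs to at most one match. Also, if $(u,u')$ and $(v,v')$ are matches, then $u$ is an ancestor of $v$ if and only if $u'$ is an ancestor of $v'$.

For any two particles of positive generation, with positions $y,y'$ and with parents at $x,x'$, put
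\begin{equation}\label{eq:acc}
a(u,u')=\min\Bigl\{1,\ \frac{\mu(x^{-1}y')\,\mu(x'^{-1}y)}{\mu(x^{-1}y)\,\mu(x'^{-1}y')}\Bigr\},
\end{equation}
with the value $0$ if the denominator vanishes. A match $(u,u')$ is \emph{open} if $U_u\le a(u,u')$. Given $(\om,\om')$, the matches are open independently, with probabilities $a(u,u')$.

\begin{prp}\label{prp:match}
$\Jn$-almost surely, every ray of $T$ contains infinitely many particles which belong to open matches.
\end{prp}

\begin{proof}
Let $(v_i)$ be a ray of $T$ with limit $\xi$, and let $(v'_j)$ be the ray of $T'$ with the same limit. Put $b_i=|X_{v_i}|$ and $b'_j=|X'_{v'_j}|$. Call $i$ \emph{good} if $v_i$ is regular, branching and bushy.

\smallskip
\emph{Step 1. For infinitely many good $i$ there is a regular $v'_j$ with $|b_i-b'_j|\le0.51\ell$.}

If $i$ is good, then there is $\zeta\in\La_{v_i}\setminus\La_{v_{i+1}}$. By Lemma \ref{lem:three} we have $(\zeta|\xi)\approx b_i$, and $(\zeta|\xi)\le b_{i'}-0.8\ell$ for every good $i'>i$. So the numbers $b_i$ with good $i$ are at mutual distance at least $0.7\ell$.

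Let $n$ be large. By Lemma \ref{lem:bushy} and Proposition \ref{prp:reg} there are at least $(\alpha/L-\eta)n\ge31C^2\eta n$ good indices $i\le n$. For all of them $b_i\le2C\ell n$, whereas $b'_{5Cn}>2C\ell n$ by Proposition \ref{prp:limit}(i). Hence, with boundedly many exceptions, we can choose for each of them an index $j<5Cn$ with
$$
b'_j\le b_i<b'_{j+1}\,.
$$
Since $b'_{j+1}-b'_j\le C\ell$, each $j$ is chosen at most $3C$ times. By Proposition \ref{prp:reg} there are at most $10C\eta n$ indices $j<5Cn$ for which $v'_j$ or $v'_{j+1}$ is irregular. This leaves at least $C^2\eta n-O(1)$ good indices $i$ for which both are regular. For these, $b'_{j+1}-b'_j\le1.01\ell$ by (R1), and one of $j$, $j+1$ is as required.

\smallskip
Fix $i$ and $j$ as in Step 1, and write $p=v_i$, $u=v_{i+1}$, $p'=v'_j$, $u'=v'_{j+1}$.

\smallskip
\emph{Step 2. We have $d(X_p,X'_{p'})\approx0$, $\La_p=\La'_{p'}$ and $\La_u=\La'_{u'}$.}

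Take $\zeta\in\La_p\setminus\La_u$. Then $(\zeta|\xi)\approx b_i$, so that $(\zeta|\xi)$ is within $0.6\ell$ of $b'_j$. Of the three cases of Lemma \ref{lem:three} for $p'$, only the middle one is possible. Hence $b_i\approx b'_j$. The first claim of that lemma and \eqref{eq:hyp} now give $(X_p|X'_{p'})\approx b_i$, which means that $d(X_p,X'_{p'})\approx0$. Again by Lemma \ref{lem:three},
$$
\La_p=\{\zeta\in\La:(\zeta|\xi)\ge b_i-0.4\ell\}=\La'_{p'}\,,\qquad
\La_u=\{\zeta\in\La:(\zeta|\xi)\ge b_i+0.4\ell\}=\La'_{u'}\,.
$$

\smallskip
\emph{Step 3. We have $i=j$.}

Partition $\La_p$ into the sets $\La_w$, where $w$ runs over the descendants of $p$ in generation $i+L$. By \eqref{eq:view}, the Gromov product at $X_p$ of two points of $\La_p$ is at least $(L-0.1)\ell$ if they lie in the same class, and at most $(L-0.9)\ell$ otherwise. The same is true for $p'$, and the two base points are at distance $\approx0$. So the two partitions of $\La_p=\La'_{p'}$ coincide. We obtain a bijection $w\mapsto w'$ between the two sets of descendants such that $\La_w=\La'_{w'}$. In particular $p'$ is bushy.

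Evaluating $\ka$ on these sets by Corollary \ref{cor:inj}, we find
$$
W'_{w'}=\rho^{\,j-i}\,W_w\qquad\text{for all }w.
$$
If $j>i$, then $e^{-W'_{w'}}\le e^{-\rho W_w}$ for all $w$. Averaging and using (R4) for both $p$ and $p'$, we get $\psi(1)-\gamma\le\psi(\rho)+\gamma$, contrary to the definition of $\gamma$. The case $j<i$ is symmetric. Thus $(u,u')$ is a match.

\smallskip
\emph{Step 4. This match is open.}

Put $g=X_p^{-1}X'_{p'}$, $z=X_p^{-1}X_u$ and $z'=(X'_{p'})^{-1}X'_{u'}$. Then $|g|\le r/\ep$ by Step 2, and $z,z'\in A$ by (R2). By \eqref{eq:view}, both $(X_u|\xi)_{X_p}$ and $(X'_{u'}|\xi)_{X'_{p'}}$ are at least $0.9\ell$. Step 2 and \eqref{eq:hyp} give $(z|gz')=(X_u|X'_{u'})_{X_p}\ge\ell/2$. By (S3) and (R2),
$$
a(u,u')\ge1-\ep\ge U_u\,.\qedhere
$$
\end{proof}

\subsection{Regrafting}

A \emph{stump} $s$ is a finite planar tree with root $*$ and with positions at its vertices, all of whose leaves have positive generation. Let $[s]$ be the set of marked trees which contain $s$ and in which each inner (non-leaf) vertex of $s$ has exactly the children it has in $s$. The probability $\Pp[s]$ is the product of the following factors: $\Theta(m)$ for the initial population; $\pi(c)$ for each inner vertex other than $*$ that has $c$ children; and $\mu(z)$ for each edge not at $*$ that has step $z$. Given $[s]$, the subtrees at the leaves are independent branching random walks started from the positions of the leaves.

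A \emph{splice} $\si=(s,s',\beta)$ consists of two stumps and a generation preserving bijection $\beta$ from the leaves of $s$ to those of $s'$. For $(\om,\om')\in[s]\times[s']$ we define
$$
\Psi_\si(\om,\om')=(\wt\om,\wt\om')
$$
as follows. The tree $\wt\om$ is obtained from $s'$ by replacing each leaf $\beta b$ with the subtree of $\om$ at $b$. The tree $\wt\om'$ is obtained from $s$ by replacing each leaf $b$ with the subtree of $\om'$ at $\beta b$. The subtrees keep all their positions, including those of their roots. Note that
\begin{equation}\label{eq:same}
M_n(\wt\om)=M_n(\om)\quad\text{and}\quad M_n(\wt\om')=M_n(\om')\qquad\text{for all large }n.
\end{equation}

Let $\wt s$ be $s'$ with the leaf positions taken from $s$, and let $\wt s\,'$ be $s$ with the leaf positions taken from $s'$. Then $\wt\si=(\wt s,\wt s\,',\beta^{-1})$ is a splice, and $\Psi_\si$ is a bijection from $[s]\times[s']$ onto $[\wt s]\times[\wt s\,']$ with inverse $\Psi_{\wt\si}$. Put $a(\si)=\prod_b a(b,\beta b)$, where $b$ runs over the leaves of $s$.

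\begin{lem}\label{lem:splice}
The map $\Psi_\si$ sends the restriction of $a(\si)\,\Jn$ to $[s]\times[s']$ to the restriction of $a(\wt\si)\,\Jn$ to $[\wt s]\times[\wt s\,']$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:balance}
a(\si)\,\Pp[s]\,\Pp[s']=a(\wt\si)\,\Pp[\wt s]\,\Pp[\wt s\,'].
\end{equation}
Indeed, the factors that do not involve the edges to the leaves are the same on both sides. On either side, a pair of leaves $(b,\beta b)$ contributes the minimum of the numerator and the denominator in \eqref{eq:acc}. If \eqref{eq:balance} vanishes, then both measures in the lemma vanish. Assume that it is positive.

The tree $\wt\om$ is a function $\Phi(\om)$ of $\om$ alone, and $\Phi$ sends the conditional law given $[s]$ to the conditional law given $[\wt s]$. That is,
$$
\Phi_*\bigl(\Pp|_{[s]}\bigr)=\frac{\Pp[s]}{\Pp[\wt s]}\;\Pp|_{[\wt s]}\,.
$$
By \eqref{eq:same}, $\ka\circ\Phi=\ka$. Uniqueness of disintegration shows that the same formula holds for almost every $\Pp^\ka$ in place of $\Pp$, with the same constant $\Pp[s]/\Pp[\wt s]$. Likewise, the map $\om'\mapsto\wt\om'$ satisfies the analogous formula with the constant $\Pp[s']/\Pp[\wt s\,']$. Take the product of the two formulas, integrate over $\ka$, and use \eqref{eq:balance}.
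\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $N\ge0$. On each ray of $T$ take the first particle of generation greater than $N$ which belongs to an open match. It exists by Proposition \ref{prp:match}. By K\"onig's lemma there are only finitely many such particles $b$, and they are the leaves of a stump $s$ of $\om$. The sets $\La_b$ partition $\La$. By Corollary \ref{cor:inj} for $\om'$, every ray of $T'$ therefore passes through exactly one of the partners $\beta b$ of these particles. So the partners are the leaves of a stump $s'$ of $\om'$. This defines a random splice, and we let $(\wt\om,\wt\om')$ be the result of applying it.

We claim that $(\wt\om,\wt\om')$ has law $\Jn$. Let $\si=(s,s',\beta)$ be one of the countably many splices whose leaves have generation greater than $N$. Given $(\om,\om')\in[s]\times[s']$, the probability that $\si$ is selected equals $a(\si)\,\chi_\si(\om,\om')$. Here $\chi_\si=0$ unless all pairs $(b,\beta b)$ are matches, in which case
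$$
\chi_\si=\prod\bigl(1-a(u,u')\bigr),
$$
the product being taken over the matches of generation greater than $N$ in which $u$ is an inner vertex of $s$. These are also the matches of generation greater than $N$ in which $u'$ is an inner vertex of $s'$.

The condition that all $(b,\beta b)$ are matches is preserved by $\Psi_\si$. When it holds, every vertex of $s$ has the same limit set in $\wt\om'$ as in $\om$, and every vertex of $s'$ has the same limit set in $\wt\om$ as in $\om'$. The positions of the inner vertices are also unchanged. So the inner matches remain the same, with the two members interchanged, and \eqref{eq:acc} is symmetric under this interchange. Hence $\chi_\si=\chi_{\wt\si}\circ\Psi_\si$. By Lemma \ref{lem:splice}, for any bounded measurable $H$,
$$
\int_{[s]\times[s']}(H\circ\Psi_\si)\,a(\si)\chi_\si\,d\Jn=\int_{[\wt s]\times[\wt s\,']}H\,a(\wt\si)\chi_{\wt\si}\,d\Jn .
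$$
Sum over $\si$. Since $\si\mapsto\wt\si$ is an involution and the selection probabilities add up to $1$, the claim follows.

Now let $F$ be a bounded tail measurable function of the populations, and let $\varphi$ be a bounded function of the generations $0,\dots,N$ of the marked tree. By \eqref{eq:same}, $F(\wt\om)=F(\om)$. All particles of generation at most $N$ are inner vertices of the stumps, so $\varphi(\wt\om)=\varphi(\om')$. Writing $\mathbf E$ for the expectation over the pair and the labels, we obtain
$$
\Ee(F\varphi)=\mathbf E\bigl(F(\wt\om)\varphi(\wt\om)\bigr)=\mathbf E\bigl(F(\om)\varphi(\om')\bigr)
=\Ee\bigl(\Ee(F\mid\ka)\,\varphi\bigr).
$$
As $N$ and $\varphi$ are arbitrary, $F=\Ee(F\mid\ka)$ almost surely. Since $\ka$ is itself tail measurable, this proves (I).

The time shift multiplies $\ka$ by $\rho$, so the pair in (II) is invariant. Conversely, let $F$ be bounded and invariant, and write $F=f_0(\ka)$ by (I). Since $\Theta$ charges all populations, the image of the law of $(M_n)$ under the shift is absolutely continuous with respect to this law. Therefore $F=f_0(\rho^n\ka)$ almost surely for all $n\ge0$. Thus $F=f(\ka)$ with $f(\ka)=\limsup_nf_0(\rho^n\ka)$. This function satisfies $f(\rho\ka)=f(\ka)$ identically, so it depends only on the pair in (II). The last assertion of the theorem is the usual correspondence between bounded invariant functions and bounded harmonic functions. \qed

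\section{Beyond the limit measure}\label{sec:neg}

\subsection{A linear obstruction}

Condition (S3) cannot be omitted from Theorem \ref{thm:main}.

\begin{ex}\label{ex:z2}
Let $G=\Gamma\times\ZZ/2\ZZ$ act on $Y$ through $\Gamma$. Take any straight step law on $\Gamma$, and let each step independently change the second coordinate with probability $(1-\lambda)/2$, where $0<\lambda<1$ and $\rho\lambda^2>1$. Conditions (S1) and (S2) continue to hold. Start with one particle whose second coordinate is uniform, and let $\chi$ be the non-trivial character of $\ZZ/2\ZZ$. The martingale
$$
(\rho\lambda)^{-n}\sum_{t(v)=n}\chi(X_v)
$$
has increments with variance $O((\rho\lambda^2)^{-n})$, so it converges in $L^2$. Its limit is tail measurable and has covariance $1$ with the initial value of $\chi$. But $\ka$ is independent of that value, so the limit is not a function of $\ka$.
\end{ex}

\subsection{A non-linear obstruction}

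One might hope to repair the statement by adding further martingale limits to $\ka$. By a \emph{linear limit} we mean a finite limit in probability of the sums $\sum_xM_n(x)f_n(x)$, for an arbitrary sequence of functions $f_n:G\to\mathbb R$. This includes the integrals of continuous functions against $\ka$ and the limits of all harmonic martingales of \cite[\S4.4]{KW}. In the next theorem the steps of siblings are allowed to be dependent, as in the general definition of branching random walks in \cite[\S1.4]{KW}.

\begin{thm}\label{thm:neg}
There is a transient branching random walk on a virtually free group, with four children per particle and bounded steps, whose tail $\si$-algebra is not generated by the linear limits.
\end{thm}

We use the following theorem of \textsc{Mossel} \cite{Mos}. Colour the root of a $b$-ary tree uniformly with one of $Q$ colours. Let each child independently copy the colour of its parent with probability $\lambda$, and receive a uniform colour otherwise. \emph{If $b\lambda>1$ and $Q$ is large enough, then the mutual information between the colour of the root and the colouring of level $n$ does not tend to $0$.} That counting colours can fail where such a reconstruction succeeds is known from \textsc{Mossel -- Peres} \cite{MP}. Our task is to make the genealogy visible in the populations and to allow for arbitrary weights $f_n$.

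\begin{proof}
Let $\lambda=2/5$, and let $Q$ be as in Mossel's theorem for $b=3$. Let $G=\Gamma\times\ZZ/Q\ZZ$, where $\Gamma$ is free of rank $32$. We call the two coordinates of a particle its \emph{site} and its \emph{colour} $c_v$. Each particle sends its four children to four distinct neighbouring sites, chosen uniformly. Independently, the children are coloured by the above rule. Simple random walk on $\Gamma$ has spectral radius $\sqrt{63}/32<1/4$. So the expected number of visits to each site is finite, and the process is transient.

Start with one particle at the identity of $\Gamma$, with a uniform colour $c_0$. It is enough to prove the theorem for this initial distribution. Let $\mathcal G$ be the $\si$-algebra generated by the genealogy and the sites; it is independent of $c_0$. We show that the tail $\si$-algebra is not independent of $c_0$, whereas all linear limits are $\mathcal G$-measurable.

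\smallskip
The particles of generation $n$ at distance $n$ from the identity are those whose ancestors never stepped back. They occupy distinct sites, their ancestral lines are geodesics, and each of them has at least three children of the same kind. Choosing the first three in a fixed order of the letters, we obtain a ternary subtree. Its first $n$ levels, and the colours on its level $n$, are determined by $M_n$. By Mossel's theorem the mutual information between $c_0$ and $M_n$ does not tend to $0$. By the Markov property and backward martingale convergence, $c_0$ is not independent of the tail $\si$-algebra.

\smallskip
Now let $V$ be a linear limit. Pass to a subsequence along which the convergence is almost sure, and condition on $\mathcal G$. We have to show that $V$ is then constant. The colours now follow the above rule on the $4$-ary tree, and the approximating sums take the form
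$$
a_n+N_n\,,\qquad N_n=\sum_{t(v)=n}h_v(c_v),
$$
where $a_n$ is a constant and each function $h_v$ has mean zero on $\ZZ/Q\ZZ$. Let $\|h_v\|$ be the $L^2$ norm for the uniform distribution, so that $|h_v|\le\sqrt Q\,\|h_v\|$, and put $\tau_n^2=\sum_{t(v)=n}\|h_v\|^2$.

The sequence $\tau_n$ is bounded. To see this, resample the colours of generation $n$ given the previous ones, obtaining $N_n'$. Given the previous colours, $N_n-N_n'$ is a sum of independent symmetric terms. These have variance at least $2(1-\lambda)\|h_v\|^2$ and modulus at most $2\sqrt Q\,\|h_v\|$. The second moment of the sum is thus at least $\tau_n^2$, and its fourth moment is at most $48Q^2\tau_n^4$. By the Paley -- Zygmund inequality, $|N_n-N_n'|\ge\tau_n/2$ with probability bounded away from $0$. Since $a_n+N_n$ converges, $N_n-N_n'$ is tight, and so $\tau_n$ is bounded.

The covariance of $h_v(c_v)$ and $h_w(c_w)$ is at most $\lambda^{d_T(v,w)}\|h_v\|\|h_w\|$, and
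$$
\sum_{t(w)=n}\lambda^{d_T(v,w)}\le\sum_{j\ge0}(4\lambda^2)^j<\infty .
$$
So $N_n$ is bounded in $L^2$. Consequently $a_n$ is bounded, and along a further subsequence $a_n\to a$ and $N_n\to V-a$ in $L^1$. Let $\mathcal F_k$ be generated by the colours up to generation $k$. By the Cauchy -- Schwarz inequality,
$$
|\Ee(N_n\mid\mathcal F_k)|\le\lambda^{n-k}\sqrt Q\sum_{t(v)=n}\|h_v\|\le\sqrt Q\,\lambda^{-k}(2\lambda)^n\tau_n\longrightarrow0 .
$$
Hence $\Ee(V-a\mid\mathcal F_k)=0$ for all $k$, and $V=a$ almost surely.
\end{proof}

\begin{rem}\label{rem:open}
Theorem \ref{thm:main} concerns a part of the transient phase only, by Proposition \ref{prp:limit}(i). We do not know whether its conclusion holds throughout that phase for simple random walk on a free group, nor whether it holds for a fixed step law as soon as $\pi$ is close enough to $\delta_1$. In the latter regime we do not expect $\ka$ to determine the generation of a typical branching particle exactly, which is what Step 3 of Proposition \ref{prp:match} requires. Recurrent branching random walks, including the centred ones on $\ZZ^d$, are not treated here.
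\end{rem}

\end{document}
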